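\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ass}[Thm]{Assumption}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{d_\eps}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ln}[1]{\|#1\|_{\mathbb{L}}}

\title{On the ensemble size of Ensemble Kalman filters for SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
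We determine how the accuracy of the Ensemble Kalman--Bucy Filter (EnKBF) depends on the ensemble size $N$, for semilinear SPDEs that are driven by space-time white noise and observed in white noise of small amplitude $\eps$. The filter uses neither inflation nor localization and the signal may be unstable. Our bounds are two-sided, uniform in time and valid for every $N\geq2$. The ensemble mean is asymptotically Bayes optimal if and only if $N/\de\to\infty$, where $\de$ is an explicit effective dimension. Below this threshold the filter is still consistent, even with two members. For second order equations in one space dimension its mean square error is then of order $(\eps/N)^{1/3}$, and the Bayes risk $\eps^{1/2}$ is, up to constants, the geometric mean of this error and the ensemble variance. A coarser model resolution improves the error to $(\eps^2/N)^{1/5}$, which is optimal among filters with a data independent gain of rank below $N$. The main tool is a hypocoercive estimate for a low rank gain whose range is moved by the model noise. The appendix contains a time uniform Gaussian approximation of the nonlinear posterior.
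\end{abstract}

\tableofcontents

\section{Introduction}

Data assimilation estimates the state of an evolving system from a model and a stream of noisy measurements. For spatially extended systems the exact Bayesian solution cannot be computed, and its standard substitute is the Ensemble Kalman Filter \cite{Evensen}. In weather forecasting this algorithm runs with about a hundred members, far fewer than the number of uncertain degrees of freedom. Its mean field theory, in contrast, lets the number of members tend to infinity while the model is fixed. This leaves two questions. How large must the ensemble be for the filter to reproduce the Bayesian estimate over long times? And what does the filter do when the ensemble is smaller than that?

We answer both questions for signals given by a semilinear Stochastic Partial Differential Equation (SPDE) in a Hilbert space $\HH$,
\begin{align}\tag{S}\label{S}
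\dd u_t=\big(-Au_t+F(u_t)+h_t\big)\dd t+\dd W_t .
\end{align}
Here $A$ is self-adjoint with eigenvalues $\lambda_k\asymp k^a$ for some $a>1$, the map $F$ is Lipschitz with an arbitrarily large constant, and $h$ is a model error unknown to the filter. The observations are
\begin{align}\tag{O}\label{O}
\dd Y_t=u_t\,\dd t+\eps\,\dd V_t,\qquad Y_0=0,
\end{align}
where $W$ and $V$ are independent cylindrical Wiener processes. The target is the posterior and its mean,
\begin{align}\tag{P}\label{P}
\eta_t:=\Law(u_t\mid Y_s,\ s\leq t),\qquad m^\star_t:=\E[u_t\mid Y_s,\ s\leq t].
\end{align}
The Ensemble Kalman--Bucy Filter (EnKBF) with $N\geq2$ members is the system
\begin{align}\label{EnKBF}
\dd u^i_t=\big(-Au^i_t+F(u^i_t)\big)\dd t+\dd W^i_t+\eps^{-2}P_t\Big(\dd Y_t-\frac{u^i_t+m_t}{2}\dd t\Big),\qquad i=1,\dots,N,
\end{align}
with $m_t=\frac1N\sum_iu^i_t$ and $P_t=\frac1{N-1}\sum_i(u^i_t-m_t)\otimes(u^i_t-m_t)$.

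\begin{Rmk}
This is the filter of Bergemann and Reich \cite{BR}, without any modification. Up to the normalization of $P_t$, it is the variant that Ertel \cite{Ertel} studies for SPDE signals.
\end{Rmk}

Our starting point is \cite{Ertel}. Building on \cite{LS}, it proves that the EnKBF for monotone SPDEs converges to its mean field limit, at the Monte Carlo rate if the observation function is bounded. The constants grow hyperexponentially in time. Time uniform estimates and the comparison with \eqref{P} are left open there.

Time uniform convergence to the posterior has been proved for finite dimensional linear Gaussian models \cite{DT,BD,DNR}. For linear models without noise in the dynamics, \cite{CSW} shows that an ensemble of the order of an effective rank plus the number of unstable directions is sufficient. Nearly linear models are treated on finite horizons in \cite{CMSV}. A second line of work bounds the distance to the signal instead. The result closest to ours is due to de Wiljes, Reich and Stannat \cite{dWRS}. They also assume a Lipschitz drift and complete observations with small noise, and they prove time uniform accuracy of an EnKBF with a deterministic substitute for the model noise. They need $N$ to exceed the state dimension, so that $P_t$ is invertible, and this excludes SPDEs. The accuracy results for smaller ensembles in \cite{KLS,MT,dWT,SW} rely on inflation or localization. Indeed the kernel of $P_t$ has been regarded as an obstruction to tracking unstable signals without such devices \cite{DT,BDP}. To our knowledge, no matching upper and lower bounds were available for an unmodified filter with fewer members than the effective dimension.

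To describe our results, let
\[
R_t:=\E|m_t-u_t|^2,\qquad \sigma_t:=\E\tr P_t,\qquad R^\star_t:=\E|m^\star_t-u_t|^2,\qquad \de:=\eps^{-1/a}.
\]
These are the error of the EnKBF, its variance, the Bayes risk and the effective dimension. We show that $R^\star_t\asymp\eps^{1-1/a}$. For small $\eps$ the following holds, with constants independent of $\eps$, $N\geq2$ and $t\geq2$.
\begin{itemize}
\item In section \ref{sec:analysis} we prove that the gain $\eps^{-2}P_t$ damps every direction of $\HH$ in mean square, even if its rank is one (Proposition \ref{prop:stab}). The damping rate tends to infinity as $\eps\to0$.

\item In section \ref{sec:error} we prove our main result, Theorem \ref{thm:law}:
\[
R_t\asymp R^\star_t\,\max\{1,\de/N\}^{\frac{a-1}{2a-1}},\qquad
\sigma_t\asymp R^\star_t\,\max\{1,\de/N\}^{-\frac{a-1}{2a-1}} .
\]
Thus two members track the signal for all time, whatever the number of unstable directions, and $R_t\sigma_t\asymp(R^\star_t)^2$ for every ensemble size. Consistency also holds for every nondegenerate trace class model noise (Proposition \ref{prop:colour}).

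\item In section \ref{sec:threshold} we bound the distance to the posterior mean from both sides (Theorem \ref{thm:threshold}). It follows that $R_t/R_t^\star\to1$ if and only if $N/\de\to\infty$. In that case the conditional law of a member also approximates the whole posterior.

\item In section \ref{sec:rank} we show that a small ensemble does better with a truncated model. At the right resolution it attains a lower bound that holds for all filters with a data independent gain of rank below $N$ (Theorem \ref{thm:rank}). In particular, multiplicative inflation cannot lower the threshold $\de$.
\end{itemize}
For reaction-diffusion equations on an interval one has $a=2$, and for $2\leq N\leq\de=\eps^{-1/2}$ the orders are as follows.
\begin{center}
\begin{tabular}{c|c|c|c}
ensemble variance & Bayes risk & error at the best resolution & error at full resolution\\\hline
$(\eps^2N)^{1/3}$ & $\eps^{1/2}$ & $(\eps^2/N)^{1/5}$ & $(\eps/N)^{1/3}$
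\end{tabular}
\end{center}
The appendix provides the Gaussian approximation of \eqref{P} on which the comparison with the optimal filter rests. Our setting does not contain that of \cite{Ertel}: we do not treat general observation functions or quasilinear forecast models, and the sharp rates are proved for white noise only.

\section{Problem setting, assumptions and notations}

Let $\HH$ be a separable real Hilbert space with norm $|\cdot|$. For operators, $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_4$ denote the operator norm, the Hilbert--Schmidt norm and the Schatten norm of order four. The bracket $\ip\cdot\cdot$ is used for both the inner product of $\HH$ and the Hilbert--Schmidt product. We write $\Ln{Z}=(\E|Z|^2)^{1/2}$, with the Hilbert--Schmidt norm if $Z$ is an operator. The quadratic Wasserstein distance is denoted by $\mathcal W_2$. Solutions are mild solutions \cite{DZ}, adapted to a filtration $(\FF_t)_{t\geq0}$.

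\begin{Ass}[Signal assumptions]\label{ass:signal}
There is an orthonormal basis $(\nu_k)$ with $A\nu_k=\lambda_k\nu_k$, where $0<\lambda_1\leq\lambda_2\leq\cdots$ and $\lambda_k\asymp k^a$ for some $a>1$. The map $F:\HH\to\HH$ is Lipschitz with constant $L$. The process $h$ is progressively measurable, and $\Ln{u_0}\leq L$, $\sup_t\Ln{h_t}\leq L$.
\end{Ass}

\begin{Ass}[Ensemble assumptions]\label{ass:ensemble}
The processes $W,V,W^1,\dots,W^N$ are independent cylindrical $\FF$-Wiener processes, and $\Ln{u^i_0}\leq L$. The family $(u^i_0,W^i)_{i\leq N}$ is independent of $(u_0,h,W,V)$.
\end{Ass}

Both assumptions are in force throughout. The initial ensemble need not be drawn from the prior, and its members may even coincide.

\begin{Rmk}[Possible signals]
The condition $a>1$ is exactly what makes the signal $\HH$-valued. It covers second order operators in one space dimension and fourth order operators in up to three. Since $L$ is arbitrary, the signal may have any finite number of unstable modes and may grow exponentially. Through $h$ the signal may also have a superlinear drift. For the stochastic Allen--Cahn equation on an interval with bounded initial data, let $F$ be any Lipschitz truncation of the cubic and $h$ the remainder. The bound on $h$ then follows from the usual time uniform moment bounds in the supremum norm \cite{Cerrai}.
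\end{Rmk}

We also allow the filter to use a Galerkin model. Let $p_M$ be the projection onto $\HH_M=\operatorname{span}(\nu_1,\dots,\nu_M)$.

\begin{Def}
The EnKBF at resolution $M$ is \eqref{EnKBF} with $F,W^i,u^i_0$ replaced by $p_MF,p_MW^i,p_Mu^i_0$. It uses only the observations $p_MY$, and $M=\infty$ gives \eqref{EnKBF} itself. Whenever $M<\infty$ we assume that $M\geq\log^2(1/\eps)$ and $\sup_t\Ln{F(u_t)}\leq L$.
\end{Def}

Constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $A$ and $L$. We always assume $\eps\leq\eps_0(A,L)$. For $M<\infty$ and $t\geq1$, the initial value and the drift contribute $O(1/\lambda_M)$ to the mild formula for $u_t-p_Mu_t$. Computing the variance of the stochastic convolution therefore gives
\begin{align}\label{tail}
\sup_{t\geq0}\Ln{u_t-p_Mu_t}\lesssim1,\qquad \E|u_t-p_Mu_t|^2\asymp M^{1-a}\quad(t\geq1).
\end{align}

\begin{Def}[Scales]
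Let $n=N-1$, $\alpha=1/a$, $\ell=\log^2(1/\eps)$ and $\mu(x)=\min\{M,x^\alpha\}$. We set
\[
\omega:=\max\Big\{1,\min\big\{(\de/n)^{\frac a{2a-1}},(M/n)^{\frac12}\big\}\Big\},\qquad
\theta:=\frac\omega\eps,\qquad\gamma:=\frac1{\eps\omega},\qquad S:=\gamma\mu(\theta).
\]
\end{Def}

We will see that $\theta$ bounds the norm of the gain, $S$ is the order of its trace and $\gamma$ is the rate at which it damps errors. Note that $\theta$ is the smallest $x\geq1/\eps$ with $\eps^2nx^2\geq\mu(x)$. Hence $n\omega^2\geq\mu(\theta)$, with equality if $\omega>1$, and
\begin{align}\label{scales}
\gamma\theta=\eps^{-2},\qquad \eps^{-c}\leq\gamma\leq\eps^{-1}\leq\theta\leq\eps^{-2},\qquad S=\theta\min\{n,\mu(\theta)\}\leq\gamma\theta,\qquad\mu(\theta)\geq\ell .
\end{align}
In sections \ref{sec:analysis} and \ref{sec:error} all operators and noises are restricted to $\HH_M$. Let $\Pi_x$ be the projection onto the modes of $\HH_M$ with $\lambda_k\leq x$, and let $\Pi:=\Pi_\theta$. Then $\rank\Pi_x\lesssim x^\alpha$ for all $x>0$, and for large $x$
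\begin{align}\label{weyl}
\rank\Pi_x\asymp\mu(x),\qquad\tr(A+x)^{-1}\asymp\mu(x)/x .
\end{align}

A quantity is \emph{negligible} if it is $O(\eps^p)$ for every $p$, uniformly in $N$, $M$ and time. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. If each moment of a random variable is bounded by a power of $1/\eps$, then by H\"older's inequality such a complement contributes a negligible amount to its expectation. We use this without further mention.

Finally we recall two facts on Gaussian matrices. If $G:\R^n\to\HH$ has independent $\mathcal N(0,\mathcal C)$ columns, then each of the events
\begin{align}\label{gauss}
\|G\|>\sqrt{\tr\mathcal C}+\sqrt{n\|\mathcal C\|}+x,\qquad\|G\|_2>\sqrt{n\tr\mathcal C}+x
\end{align}
has probability at most $\exp(-x^2/(2\|\mathcal C\|))$; see \cite[Section 10.1]{HMT}, and pass to the limit in the dimension. The smallest singular value of a standard Gaussian $j\times n$ matrix is at least $\sqrt j-\sqrt n-x$ with probability at least $1-e^{-x^2/2}$ \cite[Theorem II.13]{DS}.

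\section{Analysis of the EnKBF}\label{sec:analysis}

Let $U$ be an $N\times n$ matrix whose columns form an orthonormal basis of $(1,\dots,1)^\perp$. We define the rescaled anomalies, the gain and the error by
\[
X_t:=\frac{(u^1_t,\dots,u^N_t)\,U}{\eps\sqrt n}:\R^n\to\HH_M,\qquad K_t:=X_tX_t^*=\eps^{-2}P_t,\qquad e_t:=m_t-p_Mu_t .
\]
The columns of $B:=(W^1,\dots,W^N)U$ are independent cylindrical Wiener processes. The process $\widetilde W:=\frac1N\sum_iW^i-W$ has covariance $(1+\frac1N)I$, and $B,\widetilde W,V$ are independent. The EnKBF becomes
\begin{align}
\dd X_t&=\big(-AX_t-\tfrac12K_tX_t+g_t\big)\dd t+\frac{\dd B_t}{\eps\sqrt n},\label{X}\\
\dd e_t&=\big(-(A+K_t)e_t+f_t\big)\dd t+\dd\widetilde W_t+\eps K_t\,\dd V_t,\label{e}
\end{align}
where $g=(\eps\sqrt n)^{-1}p_M(F(u^i)-F(m))_{i\leq N}\,U$ and $f=p_M(\frac1N\sum_iF(u^i)-F(u)-h)$. These terms satisfy
\begin{align}\label{fg}
\|g\|_2\leq L\|X\|_2,\qquad|f|\leq L\big(|e|+\eps\|X\|_2+|u-p_Mu|\big)+|h| .
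\end{align}

\begin{Def}
A continuous adapted process $X$ is \emph{admissible} if it solves \eqref{X}, with $K=XX^*$, for some progressively measurable $g$ such that $\|g\|_2\leq L\|X\|_2$.
\end{Def}

\subsection{Well posedness}

As in \cite{DD}, we subtract a Gaussian process in order to argue pathwise. Fix $s\geq0$, let $\dd Z=-(A+\theta)Z\dd t+(\eps\sqrt n)^{-1}\dd B$ with $Z_s=0$, and put $D=X-Z$. Then
\begin{align}\label{D}
\dot D=-AD+\theta Z+g-\tfrac12XX^*X .
\end{align}
The map $X\mapsto XX^*X$ is the gradient of the convex function $\frac14\|X\|_4^4=\frac14\|K\|_2^2$. Thus $4\ip D{KX}\geq\|K\|_2^2-\|Z\|_4^4$, and
\begin{align}\label{energy}
\frac{\dd}{\dd t}\|D\|_2^2+2\|A^{1/2}D\|_2^2+\tfrac14\|K\|_2^2\leq\tfrac14\|Z\|_4^4+2L\|D\|_2^2+2(\theta+L)\|D\|_2\|Z\|_2 .
\end{align}

\begin{Prop}\label{prop:wp}
The EnKBF has a unique global solution. The function $t\mapsto\Ln{e_t}$ is locally bounded, and it is at most $\eps^{-C}$ on $[0,1]$.
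\end{Prop}
\begin{proof}
The coefficients are Lipschitz on bounded sets, and the stochastic convolutions are continuous in $\HH$ because $a>1$. Hence there is a unique solution up to an explosion time \cite{DZ}. By \eqref{energy} with $s=0$ and Gr\"onwall's lemma, $\sup\|X\|_2^2+\int\|K\|_2^2\dd t$ has finite expectation on every bounded interval before explosion. On $[0,1]$ this expectation is at most $\eps^{-C}$.

Next let $z_t=\int_0^te^{-(t-r)A}\dd\widetilde W_r$, whose moments are bounded, and let $\rho=e-z$. We have $-2\ip\rho{K(\rho+z)}\leq\frac12\ip z{Kz}\leq\|K\|_2^2+|z|^4$. It\^o's formula gives
\[
\dd|\rho|^2\leq\big(|\rho|^2+|f|^2+2\|K\|_2^2+|z|^4\big)\dd t+\dd\mathfrak m
\]
with a local martingale $\mathfrak m$. Stopping, \eqref{fg}, \eqref{tail} and Gr\"onwall's lemma exclude explosion and give the stated bounds.
\end{proof}

\subsection{Bounds for the gain term}

In the rest of this section $X$ is any admissible process. The cubic term in \eqref{X} yields upper bounds that do not depend on the initial state.

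\begin{Lemma}\label{lem:upper}
Let $\Xi_s:=\sup\{\|K_t\|/\theta+\tr K_t/S:\ s+2/\theta\leq t\leq s+1\}$. There is $C_0$ such that, for every $p\geq0$, $\E[\Xi_s^p\mathbf 1_{\{\Xi_s\geq C_0\}}\mid\FF_s]$ has a deterministic negligible bound.
\end{Lemma}
In particular, on any given subinterval of $[\frac18,\infty)$ of length at most $\frac12$,
\begin{align}\label{good}
\|X\|^2=\|K\|\lesssim\theta,\qquad\|X\|_2^2+\|g\|_2^2\lesssim S\qquad\text{w.o.p.}
\end{align}
\begin{proof}
Let $\zeta:=1+\sup_{[s,s+1]}(\|Z\|^2/\theta+\|Z\|_2^2/S)$, which is independent of $\FF_s$. We prove the claim for $\zeta$ and then show that $\Xi_s\lesssim\zeta^2$.

\underline{Step 1:} \emph{The Gaussian part.} The columns of $Z_t$ are independent with a common covariance $\mathcal C\leq(\eps^2n)^{-1}(A+\theta)^{-1}$. By \eqref{scales} and \eqref{weyl},
\[
n\tr\mathcal C\lesssim S\leq n\theta,\qquad n\|\mathcal C\|\leq\gamma\leq\theta,\qquad\|\mathcal C\|\leq\frac S{n\mu(\theta)}\leq\frac{\min\{\theta,S\}}{\ell}.
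\]
So by \eqref{gauss}, for fixed $t$, we have $\|Z_t\|^2\lesssim\theta$ and $\|Z_t\|_2^2\lesssim S$ outside an event of probability $2e^{-\ell/2}$. Moreover
\[
\E\|Z_t-Z_r\|_2^2\lesssim\eps^{-2}\sum_k\min\{|t-r|,\lambda_k^{-1}\}\lesssim\eps^{-2}|t-r|^{1-\alpha}.
\]
By Kolmogorov's criterion, the H\"older seminorm of $Z$ of order $(1-\alpha)/4$ has $L^p$ norm at most $C_p/\eps$ for every $p$. It is therefore at most $\eps^{-2}$ w.o.p. A union bound over a grid of mesh $\eps^{8/(1-\alpha)}$ shows that $\zeta\leq C$ w.o.p. The same seminorm bounds each moment of $\zeta$ by a power of $1/\eps$.

\underline{Step 2:} \emph{The trace.} For $x\geq1$ the rank of $\Pi_{x\theta}D$ is at most $C\min\{n,\mu(x\theta)\}\leq CxS/\theta$. By the Cauchy--Schwarz inequality for singular values,
\[
x\theta\|D\|_2^2\leq\|A^{1/2}D\|_2^2+Cx\theta\,(xS/\theta)^{1/2}\|D\|_4^2\leq\|A^{1/2}D\|_2^2+\tfrac1{32}\|D\|_4^4+Cx^3\theta S .
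\]
We also have $\|D\|_4^4\leq8\|K\|_2^2+8\|Z\|_4^4$ and $\|Z\|_4^4\leq\theta S\zeta^2$. Hence \eqref{energy} shows that $\rho=\|D\|_2^2/S$ satisfies
\[
\dot\rho\leq\theta\big(-x\rho+C\rho+Cx^3+C\zeta^2\big)\qquad\text{for all }x\geq1 .
\]
Taking for $x$ a small multiple of $\sqrt\rho$, we get $\dot\rho\leq-c\theta\rho^{3/2}$ as long as $\rho\geq C\zeta^2$. Whatever the value of $\rho_s$, it follows that $\|X\|_2^2\lesssim S\zeta^2$ on $[s+1/\theta,s+1]$. On this interval $\|g\|_2\lesssim\theta^{3/2}\zeta$.

\underline{Step 3:} \emph{The operator norm.} Let $y=\|D\|$ and $z=\|Z\|$. The matrix $D^*D$ is absolutely continuous. At almost every time, the derivative of its top eigenvalue $y^2$ equals $\ip w{\frac{\dd}{\dd t}(D^*D)w}$ for a corresponding unit eigenvector $w$. We have $\ip{Dw}{DD^*Dw}=y^4$ and $\|XX^*X-DD^*D\|\leq(y+z)^3-y^3$. So on $[s+1/\theta,s+1]$ equation \eqref{D} gives
\[
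\frac{\dd}{\dd t}y^2\leq-y^4+y\big((y+z)^3-y^3\big)+2y(\theta z+\|g\|_2)\leq-\tfrac12y^4+C\theta^2\zeta^2 .
\]
After a further time $1/\theta$ this implies $y^2\lesssim\theta\zeta$, again for any initial value. Thus $\Xi_s\lesssim\zeta^2$.
\end{proof}

The next lemma says that the gain is spread over many modes. Its diagonal entries are of order at most $\gamma$, which is much less than $\theta$ for a small ensemble.

\begin{Lemma}\label{lem:shape}
There is a constant $C_1>1$ such that the following holds.
\begin{enumerate}
\item[(a)] If $\omega\geq C_1$, then for each $t\geq\frac14$ we have $X_t^*X_t\geq c\theta I_n$ w.o.p.
\item[(b)] For all $\omega$, $t\geq\frac12$ and $k$ we have $\E\ip{\nu_k}{K_t\nu_k}\lesssim\gamma$.
\item[(c)] For all $\omega$ and $t\geq\frac12$ we have $\E\tr(\Pi K_t)\asymp\E\tr K_t\asymp S$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Here $n=\mu(\theta)/\omega^2$, so $n\leq\frac1{20}\rank\Pi$ if $C_1$ is large. Let $r=t-\delta/\theta$ with $\delta\in(0,1)$. Let $\Pi'$ project onto the orthogonal complement of the range of $\Pi X_r$ within the range of $\Pi$. By \eqref{good}, the drift of $\Pi X$ has operator norm $O(\theta^{3/2})$. As $\Pi'X_r=0$, we get
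\[
\Big\|\Pi'X_t-\frac{\Pi'(B_t-B_r)}{\eps\sqrt n}\Big\|\leq C\delta\sqrt\theta\qquad\text{w.o.p.}
\]
Given $\FF_r$, the increment $\Pi'(B_t-B_r)$ is $\sqrt{\delta/\theta}$ times a standard Gaussian matrix with $n$ columns and at least $\frac{19}{20}\rank\Pi$ rows. So w.o.p. the second operator above has smallest singular value at least $c(\delta\mu(\theta)/(\eps^2n\theta))^{1/2}=c\sqrt{\delta\theta}$. It remains to fix a small $\delta$.

(b) Let $x_k=X^*\nu_k$, so that $|x_k|^2=\ip{\nu_k}{K\nu_k}$. For $t\geq\frac14$, It\^o's formula gives
\begin{align}\label{diag}
\frac{\dd}{\dd t}\E|x_k|^2=\eps^{-2}-2\lambda_k\E|x_k|^2-\E|Xx_k|^2+2\E\ip{x_k}{g^*\nu_k}.
\end{align}
We claim that $\E|Xx_k|^2\geq c\theta\E|x_k|^2-C\eps^{-2}$. For $\omega\geq C_1$ this follows from (a). Otherwise it follows from $|Xx_k|^2\geq|x_k|^4\geq2\theta|x_k|^2-\theta^2$. Since $\E\|g\|_2^2\lesssim S\leq\eps^{-2}$, the right side of \eqref{diag} is at most $-c\theta\E|x_k|^2+C\eps^{-2}$. Integrate from $t-\frac14$, where $\E|x_k|^2\lesssim\theta$, and use $\eps^{-2}/\theta=\gamma$.

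(c) The upper bound is Lemma \ref{lem:upper}. Summing \eqref{diag} over $\lambda_k\leq\theta$ and using \eqref{good}, we see that $y=\E\tr(\Pi K)$ satisfies $\dot y\geq\eps^{-2}\rank\Pi-C\theta y-CS$. As $\eps^{-2}\rank\Pi\asymp\theta S$, the lower bound follows.
\end{proof}

\subsection{Stability of the error dynamics}

Let $\Phi_{t,s}$ be the solution operator of the random equation $\dot\psi=-(A+K_t)\psi$. It is a contraction. At any instant $K_t$ vanishes on a subspace of codimension at most $n$, but the noise in \eqref{X} prevents $\psi$ from staying in this subspace. The following proposition quantifies this effect.

\begin{Prop}\label{prop:stab}
For all $0\leq s<t$ and every $\FF_s$-measurable $\psi$,
\begin{align}
\E\big[|\Phi_{t,s}\psi|^2\mid\FF_s\big]&\leq2e^{-c\gamma(t-s)}|\psi|^2,\label{decay}\\
\E\|\Phi_{t,s}\|_2^2&\lesssim(t-s)^{-\alpha}e^{-c\gamma(t-s)}.\label{HS}
\end{align}
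\end{Prop}
\begin{proof}
Let $\psi_t=\Phi_{t,s}\psi$ and $\mathcal E=|A^{1/2}\psi_t|^2+|X_t^*\psi_t|^2$, so that $\dd|\psi_t|^2=-2\mathcal E\dd t$. Put $s'=s+2/\theta$, and let $\tau$ be the first time $t\geq s'$ with $\|K_t\|/\theta+\tr K_t/S\geq C_0$. The $\R^n$-valued process $w=X^*\Pi\psi_t$ satisfies
\[
\dd w=\big(-2X^*A\Pi\psi_t-\tfrac12X^*Xw-X^*\Pi XX^*\psi_t+g^*\Pi\psi_t\big)\dd t+\frac{\dd B^*\,\Pi\psi_t}{\eps\sqrt n}.
\]
Note that $|(I-\Pi)\psi_t|^2\leq\mathcal E/\theta$ and $|A\Pi\psi_t|^2\leq\theta\mathcal E$. On $[s',\tau)$ we therefore have $|w|\lesssim\sqrt{\mathcal E}$, and the drift of $w$ is $O(\theta\sqrt{\mathcal E}+\sqrt S|\psi_t|)$. The It\^o correction for $|w|^2$ equals
\begin{align}\label{gainterm}
\eps^{-2}|\Pi\psi_t|^2\geq\gamma\theta|\psi_t|^2-\gamma\mathcal E .
\end{align}
With a local martingale $\mathfrak m$, and since $S/\theta\leq\gamma\leq\theta$, we obtain
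\[
\dd|w|^2\geq\Big(\gamma\theta|\psi_t|^2-C\theta\mathcal E-\frac S\theta|\psi_t|^2\Big)\dd t+\dd\mathfrak m\geq\theta\Big(\frac\gamma2|\psi_t|^2-C\mathcal E\Big)\dd t+\dd\mathfrak m .
\]
Now consider
\[
\mathcal V:=|\psi_t|^2-\frac\delta\theta|w|^2 .
\]
For a small constant $\delta$, on the event $\{\tau>s'\}$ and on $[s',\tau]$, we have $\frac12|\psi_t|^2\leq\mathcal V\leq|\psi_t|^2$ and $\dd\mathcal V\leq-\frac{\delta\gamma}2\mathcal V\dd t-\frac\delta\theta\dd\mathfrak m$. As $|\psi_t|\leq|\psi|$ always holds, we get for $s'\leq t\leq s+1$
\[
\E\big[|\psi_t|^2\mid\FF_s\big]\leq\big(2e^{-\delta\gamma(t-s')/2}+\mathbb P(\Xi_s\geq C_0\mid\FF_s)\big)|\psi|^2 .
\]
By Lemma \ref{lem:upper} the factor is at most $\frac12$ at $t=s+C/\gamma$, for any value of $X_s$. Iterating with the tower property proves \eqref{decay}.

For \eqref{HS}, fix $x$ and let $y=\|\Phi_{t,s}\Pi_x\|_2^2=\sum_kq_k$, where $q_k=|\Pi_x\Phi_{t,s}^*\nu_k|^2\in[0,1]$. For every $\Lambda>0$,
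\[
\dot y\leq-2\sum_k\lambda_kq_k\leq-2\Lambda(y-C\Lambda^\alpha).
\]
Optimizing in $\Lambda$ gives $\dot y\leq-cy^{1+a}$. Letting $x\to\infty$, we conclude that $\|\Phi_{t,s}\|_2^2\lesssim(t-s)^{-\alpha}$ pathwise. Use this on the first half of $[s,t]$, and apply \eqref{decay} column by column on the second half.
\end{proof}

\begin{Rmk}[Literature]
Correcting an energy by a small term that detects indirect dissipation is the method of hypocoercivity \cite{Villani}. That random rotations can spread damping over all directions is known from the theory of stabilization by noise \cite{ACW}. Here the filter generates the rotation itself. The functional $\mathcal V$ replaces the lower bound on the smallest eigenvalue of $P_t$ used in \cite{dWRS}.
\end{Rmk}

\section{Analysis of the filtering error}\label{sec:error}

From now on $X$ denotes the anomalies of the EnKBF. Fix $t\geq1$, and let $T:=\ell/\gamma$ and $s:=t-T$. By linearity of \eqref{e},
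\begin{align}\label{duhamel}
e_t=\Phi_{t,s}e_s+\int_s^t\Phi_{t,r}f_r\,\dd r+\xi_t,
\end{align}
where
\begin{align}\label{xi}
\dd\xi_r=-(A+K_r)\xi_r\dd r+\dd\widetilde W_r+\eps K_r\dd V_r,\qquad\xi_s=0 .
\end{align}
The gain depends on $\widetilde W$ and $V$ through $g$. To remove this dependence, let $X^\circ$ agree with $X$ up to time $s$ and solve \eqref{X} with $g=0$ afterwards. This process is admissible. We define $K^\circ,\Phi^\circ,\xi^\circ$ from $X^\circ$ as before. Since $X^\circ$ is independent of the increments of $(\widetilde W,V)$ after $s$, the process $\xi^\circ$ is centred Gaussian given $X^\circ$, and
\begin{align}\label{isometry}
\E|\xi^\circ_r|^2=\int_s^r\E\Big[\big(1+\tfrac1N\big)\|\Phi^\circ_{r,v}\|_2^2+\eps^2\|\Phi^\circ_{r,v}K^\circ_v\|_2^2\Big]\dd v .
\end{align}
The conditional variance is at most $C+\sup_{[s,t]}\|K^\circ\|_2^2$, so each moment of $\xi^\circ_r$ is bounded by a power of $1/\eps$.

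\begin{Lemma}\label{lem:linear}
We have $\sup_{r\in[s,t]}\E|\xi^\circ_r|^2\lesssim\gamma^{\alpha-1}$ and $\E|\xi^\circ_t|^2\gtrsim\mu(\gamma)/\gamma$.
\end{Lemma}
\begin{proof}
By \eqref{HS}, the first term of \eqref{isometry} contributes $O(\gamma^{\alpha-1})$. For the second, fix $k$ and let $\psi_v=(\Phi^\circ_{r,v})^*\nu_k$ and $\varphi_v=e^{-\lambda_k(r-v)}\nu_k$. Since $\partial_v\psi=(A+K^\circ)\psi$ and $\psi_r=\nu_k$,
\[
J_k:=\int_s^r\ip\psi{K^\circ\psi}\dd v\leq\tfrac12 .
\]
Moreover $\partial_v|\psi-\varphi|^2\geq2\ip{\psi-\varphi}{K^\circ\psi}\geq\ip\psi{K^\circ\psi}-\ip\varphi{K^\circ\varphi}$. Integration gives
\begin{align}\label{born}
|\psi_v-\varphi_v|^2+\int_v^r\ip\psi{K^\circ\psi}\dd v'\leq\int_v^re^{-2\lambda_k(r-v')}\ip{\nu_k}{K^\circ_{v'}\nu_k}\dd v' .
\end{align}
By Lemma \ref{lem:shape}(b) we get $\E J_k\lesssim\min\{1,\gamma/\lambda_k\}$, and hence $\sum_k\E J_k\lesssim\gamma^\alpha$. Also $\sum_kJ_k\leq\int_s^r\tr K^\circ\dd v$, which controls the moments of the sum. By \eqref{good},
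\[
\eps^2\E\int_s^r\|\Phi^\circ_{r,v}K^\circ_v\|_2^2\dd v\leq\eps^2\E\Big[\sup_{[s,t]}\|K^\circ\|\sum_kJ_k\Big]\lesssim\eps^2\theta\gamma^\alpha=\gamma^{\alpha-1}.
\]
For the lower bound let $r=t$, $\lambda_k\leq\gamma$ and $t-v\leq c/\gamma$ with $c$ small. Then $|\varphi_v|\geq\frac12$, while \eqref{born} gives $\Ln{\psi_v-\varphi_v}\leq\frac14$. Thus $\E\|\Phi^\circ_{t,v}\|_2^2\geq\frac1{16}\rank\Pi_\gamma$ for these $v$, and \eqref{isometry} yields the claim.
\end{proof}

To compare $\xi$ with $\xi^\circ$ we use an algebraic identity. Let $X,X'$ be Hilbert--Schmidt operators, $D=X-X'$ and $K=XX^*$, and let $K'$ be bounded and self-adjoint. Then
\begin{align}\label{identity}
2\ip D{KX-K'X'}=\ip D{(K+K')D}+\tr\big[(K-K')(K-X'X'^*)\big].
\end{align}
Indeed $2(KX-K'X')=(K+K')D+(K-K')(X+X')$, and the symmetric part of $(X+X')D^*$ is $K-X'X'^*$.

\begin{Lemma}\label{lem:transfer}
We have $\E|\xi_t-\xi^\circ_t|^2\lesssim\gamma^{\alpha-2}$.
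\end{Lemma}
\begin{proof}
Let $D=X-X^\circ$ and $\mathcal I=\int_s^t\|K-K^\circ\|_2^2\dd r$. By \eqref{identity}, $2\ip D{KX-K^\circ X^\circ}$ is at least $\|K-K^\circ\|_2^2$. Applied to the adjoints, the identity shows that the same quantity is at least $\lambda_{\min}(X^*X)\|D\|_2^2$. Therefore
\begin{align}\label{monotone}
\frac{\dd}{\dd r}\|D\|_2^2+\tfrac14\|K-K^\circ\|_2^2\leq2\|D\|_2\|g\|_2-\tfrac14\lambda_{\min}(X^*X)\|D\|_2^2,\qquad D_s=0 .
\end{align}
By \eqref{good}, w.o.p. $\|D\|_2\lesssim T\sqrt S$ on $[s,t]$, so the right side is at most $CTS$ and $\mathcal I\lesssim T^2S$.

If $\omega<C_1$, then $T\lesssim\ell/\theta$, and so $\mathcal I\lesssim\ell TS/\theta$. If $\omega\geq C_1$, the right side of \eqref{monotone} is at most $CS/\theta$ whenever $X^*X\geq c\theta I_n$. By Lemma \ref{lem:shape}(a), Fubini's theorem and Markov's inequality, the remaining times have measure at most $1/\theta$ w.o.p. In both cases
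\[
\mathcal I\lesssim\ell TS/\theta\leq\ell^2\theta^{\alpha-1}\leq\ell^2\gamma^{\alpha-1}\qquad\text{w.o.p.}
\]
Now write
\[
\xi_t-\xi^\circ_t=-\int_s^t\Phi_{t,r}(K_r-K^\circ_r)\xi^\circ_r\,\dd r+\chi_t,
\]
where $\dd\chi=-(A+K)\chi\dd r+\eps(K-K^\circ)\dd V$ and $\chi_s=0$. It\^o's formula gives $\E|\chi_t|^2\leq\eps^2\E\mathcal I\lesssim\ell^2\gamma^{\alpha-3}$. By Lemma \ref{lem:linear}, the mean square of the integral is at most
\[
\E\Big[\mathcal I\int_s^t|\xi^\circ_r|^2\dd r\Big]\lesssim\ell^3\gamma^{2\alpha-3}.
\]
Both bounds are $O(\gamma^{\alpha-2})$, because $\alpha<1$ and $\gamma\geq\eps^{-c}$.
\end{proof}

We can now prove the main result.

\begin{Thm}\label{thm:law}
Under Assumptions \ref{ass:signal} and \ref{ass:ensemble}, for all $\eps\leq\eps_0$, $N\geq2$ and $t\geq2$, the EnKBF at resolution $M$ satisfies
\begin{align}\label{lawM}
R_t\asymp(\eps\omega)^{1-1/a}+M^{1-a},\qquad\sigma_t\asymp\mu(\theta)/\theta .
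\end{align}
In particular, for the filter \eqref{EnKBF},
\[
R_t\asymp\eps^{1-\frac1a}\max\{1,\de/N\}^{\frac{a-1}{2a-1}},\qquad\sigma_t\asymp\eps^{1-\frac1a}\max\{1,\de/N\}^{-\frac{a-1}{2a-1}},\qquad R_t\,\sigma_t\asymp(R^\star_t)^2 .
\]
\end{Thm}
\begin{proof}
By Lemma \ref{lem:shape}(c), $\sigma_t\asymp\eps^2S=\mu(\theta)/\theta\leq1$ for $t\geq\frac12$. With \eqref{fg} and \eqref{tail} this gives $\Ln{f_r}\lesssim1+\Ln{e_r}$ for $r\geq\frac12$. From \eqref{duhamel} and \eqref{decay} we obtain, for every $t\geq1$,
\begin{align}\label{recursion}
\Ln{e_t-\xi_t}\leq2e^{-c\ell}\Ln{e_{t-T}}+CT\Big(1+\sup_{r\in[t-T,t]}\Ln{e_r}\Big).
\end{align}
The two preceding lemmas show that $\Ln{\xi_t}\lesssim1$. Let $b_j$ be the supremum of $\Ln{e_r}$ over $[1+(j-1)T,1+jT]$. By Proposition \ref{prop:wp} these numbers are finite and $b_0\leq\eps^{-C}$. For $j\geq1$, inequality \eqref{recursion} gives $b_j\leq\frac14(b_{j-1}+b_j)+C$, hence $b_j\leq3^{-j}b_0+C$. Since $1/T\geq\eps^{-c}$, it follows that $\Ln{e_r}\lesssim1$ for all $r\geq\frac32$.

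For $t\geq2$ the right side of \eqref{recursion} is therefore $O(T)$. As $T^2\lesssim\gamma^{\alpha-2}$, Lemma \ref{lem:transfer} yields
\begin{align}\label{reduction}
\E|e_t-\xi^\circ_t|^2\lesssim\gamma^{\alpha-2}.
\end{align}
Now $R_t=\E|e_t|^2+\E|u_t-p_Mu_t|^2$ and $\gamma^{\alpha-1}=(\eps\omega)^{1-1/a}$. The upper bound in \eqref{lawM} follows from \eqref{reduction}, Lemma \ref{lem:linear} and \eqref{tail}. If $M\geq\gamma^\alpha$, the same three estimates give the lower bound. If $M<\gamma^\alpha$, then $M^{1-a}>\gamma^{\alpha-1}$ and \eqref{tail} suffices. The last claim uses $R^\star_t\asymp\eps^{1-1/a}$, which is proved in Proposition \ref{prop:bvm}.
\end{proof}

The consistency of small ensembles is not tied to white noise. It also holds for trace class noise, the case considered in \cite{Ertel}.

\begin{Prop}\label{prop:colour}
In \eqref{S} and \eqref{EnKBF} let $W$ and $W^i$ be $Q$-Wiener processes, where $Q$ is injective and of trace class. Then $\lim_{\eps\to0}\sup_{N\geq2}\limsup_{t\to\infty}R_t=0$.
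\end{Prop}
\begin{proof}
Constants may now depend on $Q$. Let $\gamma_Q$ be the bottom of the spectrum of $A+\gamma Q$. Since $A$ has compact resolvent and $Q$ is injective, $\gamma_Q\to\infty$ as $\gamma\to\infty$. Also $\gamma_Q\lesssim\gamma$.

Proposition \ref{prop:wp} and Lemma \ref{lem:upper} use only upper bounds on Gaussian covariances, so they remain valid. In the proof of \eqref{decay}, inequality \eqref{gainterm} is replaced by
\[
\eps^{-2}|Q^{1/2}\Pi\psi_t|^2\geq\tfrac12\gamma\theta|Q^{1/2}\psi_t|^2-C\gamma\mathcal E\geq\tfrac12\gamma_Q\theta|\psi_t|^2-C\theta\mathcal E .
\]
As $S/\theta\leq\theta$, that proof gives \eqref{decay} with $\gamma_Q$ in place of $\gamma$.

Use \eqref{duhamel} with $T=C/\gamma_Q$ and $C$ large. It\^o's formula for $\|X\|_2^2$ gives $\eps^2\E\int_s^t\|K\|_2^2\dd r\lesssim\eps^2S+T\tr Q$. It\^o's formula for $|\xi|^2$ then gives $\E|\xi_t|^2\lesssim\eps^2S+T$. The recursion above becomes $b_j\leq\frac14(b_{j-1}+b_j)+C(\eps^2S+T)^{1/2}$. Hence $\limsup_tR_t\lesssim\eps^{1-\alpha}+1/\gamma_Q$, which tends to zero uniformly in $N$ because $\gamma\geq\eps^{-c}$.
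\end{proof}

\begin{Rmk}[Literature]
That sampling error makes an ensemble underestimate its own error is known as inbreeding \cite{HM}. Expansions for a single update are given in \cite{SB}, and \cite{Snyder} announces random matrix approximations of the update for small ensembles. Theorem \ref{thm:law} gives the size of the effect after arbitrarily long assimilation.

Experiments with discrete observation times relate the minimal ensemble size to the number of unstable directions \cite{TM}. This does not conflict with our result, whose mechanism needs model noise in the ensemble and data that arrive continuously.
\end{Rmk}

\section{Quantitative convergence to the optimal filter}\label{sec:threshold}

In this section $M=\infty$. The stationary Kalman--Bucy gain and risk of the linear model are
\[
\bar K:=\Gamma-A\quad\text{with }\Gamma:=(A^2+\eps^{-2})^{1/2},\qquad\bar R:=\eps^2\tr\bar K .
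\]
We have $2A\bar K+\bar K^2=\eps^{-2}$, so $\bar K=\eps^{-2}(\Gamma+A)^{-1}$. Consequently $0\leq\bar K\leq1/\eps\leq\Gamma$ and $\bar R\asymp\eps^{1-\alpha}=\eps\de$. Let
\[
\eta^N_t:=\E\Big[\frac1N\sum_i\delta_{u^i_t}\ \Big|\ Y_s,\ s\leq t\Big]
\]
be the conditional law of a randomly chosen member.

\begin{Thm}\label{thm:threshold}
Let $\Psi(x)=\min\{x,x^{(a-1)/(2a-1)}\}$. Under Assumptions \ref{ass:signal} and \ref{ass:ensemble}, for all $\eps\leq\eps_0$, $N\geq2$ and $t\geq2$,
\begin{align}\label{excess}
c\,\Psi(\de/N)-C\sqrt\eps\ \leq\ \frac{\E|m_t-m^\star_t|^2}{R^\star_t}=\frac{R_t}{R^\star_t}-1\ \leq\ C\,\Psi(\de/N)+C\sqrt\eps .
\end{align}
Hence, as $\eps\to0$, the ratio $R_t/R^\star_t$ tends to one if and only if $N/\de\to\infty$, and the convergence is then uniform in $t\geq2$. Moreover, for $N\geq\de$,
\begin{align}\label{wass}
\E\,\mathcal W_2^2(\eta^N_t,\eta_t)\lesssim R^\star_t\big(\de/N+\sqrt\eps\big).
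\end{align}
\end{Thm}
\begin{proof}
The mean $m_t$ is a function of the observations up to time $t$ and of $(u^i_0,W^i)_i$. The latter family is independent of $(u,Y)$. So $m_t-m^\star_t$ is orthogonal to $m^\star_t-u_t$, which is the equality in \eqref{excess}.

By Theorem \ref{thm:law} and Proposition \ref{prop:bvm}, there is $\kappa\in(0,\frac12)$ such that $R_t\geq2R^\star_t$ for $n\leq\kappa\de$. In that range \eqref{excess} follows from Theorem \ref{thm:law}. From now on let $n\geq\kappa\de$, so that
\[
\theta\asymp\gamma\asymp1/\eps,\qquad S\asymp\tr\bar K\asymp\de/\eps,\qquad\Psi(\de/N)\asymp\de/n .
\]
By \eqref{reduction}, Lemma \ref{lem:linear} and Proposition \ref{prop:bvm},
\begin{align}\label{reduction2}
R_t-R^\star_t=\E|\xi^\circ_t|^2-\bar R+O(\sqrt\eps\,\bar R).
\end{align}

\underline{Step 1:} \emph{Coupling with independent particles.} Let $\bar X$ be the stationary solution of
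\[
\dd\bar X=-\big(A+\tfrac12\bar K\big)\bar X\dd r+\frac{\dd B}{\eps\sqrt n},
\]
with $\bar X_0$ independent of all other data. Its columns are independent with law $\mathcal N(0,\bar K/n)$. Thus $\E\|\bar X\bar X^*-\bar K\|_2^2=((\tr\bar K)^2+\tr\bar K^2)/n\lesssim S^2/n$. By \eqref{gauss}, $\|\bar X_r\|^2\lesssim1/\eps$ w.o.p. for each $r$.

Put $D=X-\bar X$ and apply \eqref{identity} with $X'=\bar X$ and $K'=\bar K$. The trace term is at least $-\frac14\|\bar X\bar X^*-\bar K\|_2^2$, and $2A+\frac12\bar K\geq1/(2\eps)$. Hence
\[
\frac{\dd}{\dd r}\|D\|_2^2\leq-\frac1{4\eps}\|D\|_2^2+\tfrac18\|\bar X\bar X^*-\bar K\|_2^2+4\eps\|g\|_2^2 .
\]
We integrate from $r-\frac14$, where $\E\|D\|_2^2\lesssim S$, and then use $K-\bar X\bar X^*=XD^*+D\bar X^*$. For $r\geq\frac12$ this gives
\begin{align}\label{coupling}
\E\|X_r-\bar X_r\|_2^2\lesssim\frac\de\eps\Big(\frac\de n+\eps^2\Big),\qquad\E\|K_r-\bar K\|_2^2\lesssim\frac\de{\eps^2}\Big(\frac\de n+\eps^2\Big).
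\end{align}
Only admissibility was used, so \eqref{coupling} also holds for $X^\circ$.

\underline{Step 2:} \emph{The upper bound.} Let $\Delta=K^\circ-\bar K$. For $\psi_v=(\Phi^\circ_{t,v})^*\nu_k$, the equation for $\bar K$ gives
\[
\partial_v\ip\psi{\bar K\psi}=\eps^{-2}|\psi|^2+|K^\circ\psi|^2-|\Delta\psi|^2 .
\]
We integrate, sum over $k$ and compare with \eqref{isometry}:
\begin{align}\label{exact}
\E|\xi^\circ_t|^2-\bar R=\eps^2\int_s^t\E\|\Phi^\circ_{t,v}\Delta_v\|_2^2\,\dd v+\frac1N\int_s^t\E\|\Phi^\circ_{t,v}\|_2^2\,\dd v-\eps^2\E\|\Phi^\circ_{t,s}\bar K^{1/2}\|_2^2 .
\end{align}
By Proposition \ref{prop:stab} the last term is negligible and the middle term is $O(\bar R/N)$. By \eqref{decay} and \eqref{coupling} the first term is $O(\bar R(\de/n+\eps^2))$. With \eqref{reduction2} this proves the upper bound in \eqref{excess}.

\underline{Step 3:} \emph{The lower bound.} We may assume $n\leq\de/\eps^2$, since otherwise the bound is trivial. Let $q=\de/(\eps\sqrt n)\geq1$. Then $\Ln{\Delta_v}\lesssim q$ by \eqref{coupling}. On $[s,t]$, It\^o's formula gives
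\[
\dd(\Pi\Delta\Pi)=-\Pi\big(\Gamma\Delta+\Delta\Gamma+\Delta^2\big)\Pi\,\dd v+\dd\mathfrak m,\qquad\dd\mathfrak m=\frac{\Pi\big(\dd B\,X^{\circ*}+X^\circ\dd B^*\big)\Pi}{\eps\sqrt n}.
\]
As $\|\Gamma\Pi\|\lesssim1/\eps$ and $\|\Delta\|\lesssim1/\eps$ w.o.p., the drift has root mean square $O(q/\eps)$. For $\delta\in(0,1)$ let $v\in[t-2\delta\eps,t-\delta\eps]$ and $v'=v+\delta\eps$. By Lemma \ref{lem:shape}(c),
\[
\Ln{\mathfrak m_{v'}-\mathfrak m_v}^2=\frac{2(\rank\Pi+1)}{\eps^2n}\int_v^{v'}\E\tr(\Pi K^\circ_r)\,\dd r\gtrsim\delta q^2 .
\]
Therefore $\Ln{\Pi\Delta_v}+\Ln{\Pi\Delta_{v'}}\geq(c\sqrt\delta-C\delta)q$. For $r\in\{v,v'\}$ we also have
\[
\|\Pi\Phi^\circ_{t,r}-\Pi\|\leq\int_r^t(\theta+\|K^\circ_{r'}\|)\,\dd r'\lesssim\delta\qquad\text{w.o.p.}
\]
It follows that $\Ln{\Phi^\circ_{t,v}\Delta_v}+\Ln{\Phi^\circ_{t,v'}\Delta_{v'}}\geq(c\sqrt\delta-C\delta)q$. Fix a small $\delta$, square and integrate over $v$. The first term in \eqref{exact} is then at least $c\eps^3q^2\asymp\bar R\,\de/n$, which completes the proof of \eqref{excess}.

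\underline{Step 4:} \emph{The law of a member.} The deviation $u^i_t-m_t$ is the $i$-th column of $\eps\sqrt nX_tU^*$. The $i$-th column $\bar x^i$ of $\eps\sqrt n\bar X_tU^*$ is independent of $Y$ and has law $\mathcal N(0,\frac nN\eps^2\bar K)$. Coupling $u^i_t$ with $m^\star_t+\bar x^i$ gives
\[
\E\,\mathcal W_2^2\big(\eta^N_t,\mathcal N(m^\star_t,\eps^2\bar K)\big)\lesssim\E|m_t-m^\star_t|^2+\eps^2\E\|X_t-\bar X_t\|_2^2+\bar R/N^2 .
\]
Now \eqref{wass} follows from \eqref{excess}, \eqref{coupling} and Proposition \ref{prop:bvm}.
\end{proof}

\begin{Rmk}
In the linear Gaussian case $m^\star$ is the conditional mean of the mean field EnKBF started from the prior \cite[Appendix A]{Ertel}. There \eqref{excess} shows that the mean field limit describes the ensemble mean, on the scale of the posterior, exactly when $N\gg\de$.
\end{Rmk}

\section{Optimal resolution and low rank gains}\label{sec:rank}

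By \eqref{lawM}, a higher resolution reduces the truncation error but increases $\omega$. Balancing the two effects gives the best rate that a gain of the same rank can achieve.

\begin{Thm}\label{thm:rank}
Let $\eps\leq\eps_0$ and $2\leq N\leq\de$, and set
\[
R_{\eps,N}:=(\eps^2/N)^{\frac{a-1}{2a+1}}=\eps^{1-\frac1a}(\de/N)^{\frac{a-1}{2a+1}} .
\]
\begin{enumerate}
\item[(a)] If $\sup_t\Ln{F(u_t)}\leq L$, the EnKBF at resolution $M=\lceil(N/\eps^2)^{1/(2a+1)}\rceil$ satisfies $R_t\asymp R_{\eps,N}$ for all $t\geq2$.
\item[(b)] Let $F=0$ and $h=0$. Let $\vartheta$ be a continuous adapted $\HH$-valued process and $K$ a norm continuous adapted process of operators of rank at most $N-1$, not necessarily self-adjoint. Assume that $(\vartheta,K)$ is independent of $(u_0,W,V)$. Then the estimator defined by
\[
\tilde m_t=\vartheta_t+\int_0^te^{-(t-r)A}K_r(\dd Y_r-\tilde m_r\dd r)
\]
satisfies $\int_t^{t+1}\E|\tilde m_r-u_r|^2\dd r\gtrsim R_{\eps,N}$ for all $t\geq0$.
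\end{enumerate}
\end{Thm}
\begin{proof}
(a) Since $N\leq\de$ we have $M\geq N$. Thus $\eps\omega\lesssim\eps(M/N)^{1/2}\asymp M^{-a}$, and \eqref{lawM} gives $R_t\asymp M^{1-a}\asymp R_{\eps,N}$.

(b) Given $(\vartheta,K,u_0)$, the error is Gaussian with a covariance $\Sigma$ that solves
\[
\dot\Sigma=-(A+K)\Sigma-\Sigma(A+K)^*+I+\eps^2KK^*,\qquad\Sigma_0=0 .
\]
It suffices to bound $\int_t^{t+1}\tr\Sigma\,\dd r$ from below for deterministic $K$. If $K$ and $W$ are replaced by $p_JKp_J$ and $p_JW$, the rank bound is preserved. As $J\to\infty$, the centred errors converge in mean square, locally uniformly in time, by Gr\"onwall's lemma and dominated convergence. We may therefore compute in a large finite dimension.

Let $j$ be the smallest integer with $j\lambda_j^2\geq n/\eps^2$. Put $p=p_j$, $b=1/(8\lambda_j)$ and $G=(\Sigma+b)^{-1}$, so that $0\leq\Sigma G=I-bG\leq I$. The function $\mathcal J=\tr(p\Sigma G)$ takes values in $[0,j]$, and $\dot{\mathcal J}=b\tr(pG\dot\Sigma Gp)$. We bound the contributions of $A$, $I$ and $K$ separately. The first is
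\[
-2b\tr(pGAp)+2b^2\tr(pGAGp)\geq-2j\lambda_j .
\]
By Jensen's inequality and $(1+x)^{-2}\geq1-2x$, the second is
\[
b\|Gp\|_2^2\geq b\sum_{k\leq j}\big(\ip{\nu_k}{\Sigma\nu_k}+b\big)^{-2}\geq\frac jb-\frac{2\tr\Sigma}{b^2}.
\]
Since $pGK$ has rank at most $n$ and $\|\Sigma Gp\|\leq1$, the third is
\[
b\big(\eps^2\|pGK\|_2^2-2\tr(pGK\Sigma Gp)\big)\geq b\big(\eps^2\|pGK\|_2^2-2\sqrt n\|pGK\|_2\big)\geq-\frac{bn}{\eps^2}\geq-\frac{j\lambda_j}8 .
\]
Altogether $\dot{\mathcal J}\geq5j\lambda_j-128\lambda_j^2\tr\Sigma$. As $0\leq\mathcal J\leq j$ and $\lambda_j\geq1$, integration gives $\int_t^{t+1}\tr\Sigma\,\dd r\geq j/(32\lambda_j)\asymp R_{\eps,N}$.
\end{proof}

\begin{Rmk}
For the linear signal, part (b) covers the mean of the EnKBF at any resolution. It also covers variants with perturbed observations, extra noise in the members or a prescribed multiplicative inflation, since their anomalies do not depend on the data. None of these reaches the order of the Bayes risk unless $N\gtrsim\de$. Localization and adding a multiple of the identity to $P_t$ raise the rank and are not covered. The rank that a gain needs in the presence of model error is studied by Lyapunov vector methods in \cite{GCB}.
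\end{Rmk}

\appendix
\section{The posterior for small observation noise}

This appendix concerns only \eqref{S} and \eqref{O}. We use the notation $\Gamma,\bar K,\bar R$ of section \ref{sec:threshold} and two classical inequalities.
\begin{itemize}
\item The law of a Wiener process plus an adapted drift $\int\beta\,\dd r$ has relative entropy at most $\frac12\E\int|\beta|^2\dd r$ with respect to Wiener measure. This goes back to F\"ollmer; see \cite{Lehec}.
\item For a Gaussian measure $\mathcal G$ with covariance $\mathcal C$, Talagrand's inequality \cite{Talagrand} states that $\mathcal W_2^2(\cdot,\mathcal G)\leq2\|\mathcal C\|\,\mathrm{KL}(\cdot\mid\mathcal G)$.
\end{itemize}
Both extend to our setting by finite dimensional projection.

\begin{Prop}\label{prop:bvm}
For $t\geq2$ we have $\E\,\mathcal W_2^2\big(\eta_t,\mathcal N(m^\star_t,\eps^2\bar K)\big)\lesssim\eps^2\ell^2$. In particular $R^\star_t=\bar R\,(1+O(\sqrt\eps))$.
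\end{Prop}
\begin{proof}
In this proof $T=\eps\ell$ and $s=t-T$.

\underline{Step 1:} \emph{A filter with constant gain.} Let
\[
\dd\bar m=(-A\bar m+F(\bar m))\dd r+\bar K(\dd Y-\bar m\,\dd r),\qquad\bar m_0=0 .
\]
This process is adapted to the observations. Its error $\bar e=\bar m-u$ solves
\[
\dd\bar e=\big(-\Gamma\bar e+F(\bar m)-F(u)-h\big)\dd r-\dd W+\eps\bar K\dd V .
\]
Let $\bar\xi$ solve $\dd\bar\xi=-\Gamma\bar\xi\dd r-\dd W+\eps\bar K\dd V$ with $\bar\xi_s=0$. The stationary covariance of this linear equation is $\eps^2\bar K$, so $\E|\bar\xi_t|^2\leq\bar R$. Since $\Gamma\geq1/\eps$, the mild formula gives first $\sup_r\Ln{\bar e_r}\lesssim1$ and then $\Ln{\bar e_t-\bar\xi_t}\lesssim\eps$.

\underline{Step 2:} \emph{Conditioning on the past.} On $[s,t]$ let $\hat u$ solve $\partial_r\hat u=-A\hat u+F(\hat u)$ with $\hat u_s=u_s$. Put $z=u-\hat u$ and $\dd y=\dd Y-\hat u\,\dd r$. Then
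\[
\dd z=-Az\,\dd r+\beta\,\dd r+\dd W,\qquad\dd y=z\,\dd r+\eps\,\dd V,\qquad z_s=y_s=0,
\]
where $\beta=F(u)-F(\hat u)+h$. By Gr\"onwall's lemma, $\Ln{\beta_r}\lesssim1$. Define, mode by mode, the Kalman--Bucy filter that ignores $\beta$:
\[
\dd\hat z=-A\hat z\,\dd r+\hat K(\dd y-\hat z\,\dd r),\qquad\partial_r\hat K=\eps^{-2}-2A\hat K-\hat K^2,\qquad\hat z_s=0,\quad\hat K_s=0 .
\]
We have $\hat K\geq0$ and $\partial_r(\bar K-\hat K)=-(2A+\bar K+\hat K)(\bar K-\hat K)$. Hence $(1-e^{-\ell})\bar K\leq\hat K_t\leq\bar K$.

The pair $(z,y)$ is a fixed measurable function of the increments of $(W+\int\beta\,\dd r,V)$ on $[s,t]$. If $\beta$ were zero, the law of $z_t$ given $\mathfrak G:=\FF_s\vee\sigma(y)$ would be $\mathcal N(\hat z_t,\eps^2\hat K_t)$. We apply the entropy bound conditionally on $\FF_s$, followed by the data processing inequality and the chain rule. This gives
\[
\E\,\mathrm{KL}\big(\Law(z_t\mid\mathfrak G)\ \big|\ \mathcal N(\hat z_t,\eps^2\hat K_t)\big)\lesssim T .
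\]
As $\|\eps^2\hat K_t\|\leq\eps$ and $\hat u$ is $\FF_s$-measurable, Talagrand's inequality yields
\begin{align}\label{talagrand}
\E\,\mathcal W_2^2\big(\Law(u_t\mid\mathfrak G),\mathcal N(\hat u_t+\hat z_t,\eps^2\hat K_t)\big)\lesssim\eps T .
\end{align}

\underline{Step 3:} \emph{Removing the extra conditioning.} Let $\dd\hat\xi=-(A+\hat K)\hat\xi\dd r-\dd W+\eps\hat K\dd V$ with $\hat\xi_s=0$. Then $\Ln{\hat z_t-z_t-\hat\xi_t}\lesssim T$. In the model with $\beta=0$, the variable $\hat\xi_t$ is the error of the conditional mean and $\bar\xi_t$ is the error of another estimator. By orthogonality,
\[
\E|\bar\xi_t-\hat\xi_t|^2=\E|\bar\xi_t|^2-\E|\hat\xi_t|^2\leq\eps^2\tr(\bar K-\hat K_t)\leq e^{-\ell}\bar R .
\]
Since $\hat u_t+\hat z_t-\bar m_t=(\hat z_t-z_t)-\bar e_t$, we get $\Ln{\hat u_t+\hat z_t-\bar m_t}\lesssim T$. Replacing $\hat K_t$ by $\bar K$ in \eqref{talagrand} has a negligible cost, so
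\[
\E\,\mathcal W_2^2\big(\Law(u_t\mid\mathfrak G),\mathcal N(\bar m_t,\eps^2\bar K)\big)\lesssim T^2 .
\]
This Gaussian measure depends only on the observations up to time $t$, and these are $\mathfrak G$-measurable. By convexity of $\mathcal W_2^2$, the same bound holds with $\eta_t$ in place of $\Law(u_t\mid\mathfrak G)$. Comparing means gives $\Ln{m^\star_t-\bar m_t}\lesssim T$, and the first claim follows.

The triangle inequality with $\delta_{m^\star_t}$ now gives $|\sqrt{R^\star_t}-\sqrt{\bar R}|\lesssim\eps\ell$. This is $O(\sqrt{\eps\bar R})$ because $\bar R\asymp\eps^{1-\alpha}$.
\end{proof}

\begin{Rmk}[Literature]
For scalar diffusions, the asymptotic optimality of simple high gain filters in small observation noise is classical \cite{Picard}. Konen and Nickl \cite{KN} prove Gaussian asymptotics for the posterior of the deterministic two-dimensional Navier--Stokes equations.
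\end{Rmk}

\end{document}
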